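# Kernel patterns of randomly punctured codes: a proof of the Ultimate GM-MRD conjecture

Claude

*Autonomous unpublished manuscript*

## 0 – Statement of the results

Let $q$ be a prime power, $E$ a field containing $\mathbf F_q$, and $2\le k\le n$ integers. For a matrix $X\in E^{k\times n}$ and an $\mathbf F_q$-subspace $A\subset\mathbf F_q^n$, write $X(A)$ for the $E$-subspace of $E^k$ spanned by the vectors $Xa$, $a\in A$. The matrix $X$ is *MRD* if $X(A)=E^k$ whenever $\dim A=k$.

A *generic kernel pattern* is a sequence $(A_1,\dots,A_k)$ of subspaces of $\mathbf F_q^n$ such that
$$\dim\bigcap_{i\in I}A_i\le k-|I|\qquad\text{for all }\emptyset\ne I\subset\{1,\dots,k\}.\tag{0.1}$$
Its *order* is the number of distinct nonzero subspaces among the $A_i$. The matrix $X$ *attains* the pattern if the dual of $E^k$ has a basis $f_1,\dots,f_k$ with $f_i$ vanishing on $X(A_i)$ for each $i$. Following [GXYZ], we say that $X$ is $\mathrm{GKP}(\ell)$ if it is MRD and attains all generic kernel patterns of order $\le\ell$. Thus $\mathrm{GKP}(k)$ implies $\mathrm{GKP}(\ell)$ for every $\ell$.

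Let $N\ge n$ and let $C\subset E^N$ be a code (an $E$-subspace) of dimension $k$, with generator matrix $G\in E^{k\times N}$. The *rank* of a word is the dimension of the $\mathbf F_q$-span of its coordinates, and the *distance* $d$ of $C$ is the least rank of a nonzero word of $C$. One has $d\le N-k+1$. Equality holds exactly when $G$ is MRD, and $C$ is then called an MRD (maximum rank distance) code. A *puncturing* of $C$ is a code generated by $GT$, where $T\in\mathbf F_q^{N\times n}$ has rank $n$.

**Remarks.** 1) An MRD matrix can only attain sequences satisfying (0.1), since the forms $f_i$, $i\in I$, are independent and vanish on $X(\bigcap_{i\in I}A_i)$.

2) By [GXYZ], Th. 1.13, the property $\mathrm{GKP}(\ell)$ is equivalent to being *MRD of order $\ell$*. This means that, for all subspaces $A_1,\dots,A_\ell$ of dimension $\le k$, the intersection $\bigcap X(A_i)$ has the same dimension as for a matrix of indeterminates. The same paper shows that these properties amount to optimal average-radius list decodability of the dual code in the rank metric. These equivalences hold for every $q$. The proofs below do not depend on them.

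**Theorem 1.** *Let $C\subset E^N$ be a code of dimension $k$ and distance $d$, with generator matrix $G$. Let $T$ be uniformly distributed among the matrices of rank $n$ in $\mathbf F_q^{N\times n}$. Then, for every $\ell\ge1$,*
$$\Pr\big[\,GT\text{ is not }\mathrm{GKP}(\ell)\,\big]\le 4k^2\,q^{\,\ell kn-d/k}.\tag{0.2}$$

The *Ultimate GM-MRD conjecture* of Guo, Xing, Yuan and Zhang ([GXYZ]; we use the formulation of [Z], Conj. 1.1) concerns the case where $C$ is MRD and $\ell=k$. It asserts that, for fixed $q,k,n$, the probability in (0.2) tends to $0$ as $N\to\infty$, uniformly in the finite field $E$ and in $C$. Since then $d=N-k+1$, Theorem 1 proves the conjecture.

The conjecture was proved by Zullo [Z] when $q\ge k$, with the bound
$$C_{q,k,n}\;q^{-(N-k+1)/(\tau2^{k-1})},\qquad\tau=1+\lfloor\log_p(k-1)\rfloor,$$
where $p$ is the characteristic. For $q=2$ this covers only $k=2$, and for $q\ge k$ it requires $N$ to be exponential in $k$. Both limitations are raised as problems in [Z], §6. Theorem 1 removes both: for every $q$, a length $N=O(k^3n)$ suffices.

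Theorem 1 follows from a statement about generic points and a counting statement. A polynomial in $Y_1,\dots,Y_s$ is *linearized* if it is an $E$-linear combination of the monomials $Y_a^{q^m}$, $m\ge0$. A *linearized curve* in $E^k$ is a finite sum $\gamma(t)=\sum_m v_mt^{q^m}$ with $v_m\in E^k$. It is *nondegenerate* if the $v_m$ span $E^k$.

**Theorem 2.** *Let $\gamma$ be a nondegenerate linearized curve in $E^k$, let $u_1,\dots,u_n\in E^k$, and let $t_1,\dots,t_n$ be indeterminates. The matrix with columns $u_j+\gamma(t_j)$ is $\mathrm{GKP}(k)$ over $E(t_1,\dots,t_n)$.*

For $u_j=0$ and $\gamma(t)=(t,t^q,\dots,t^{q^{k-1}})$, this matrix generates the generic Gabidulin code. In that case Theorem 2 is the GM-MRD theorem, which the corrected version of [GXYZ] proves for $q\ge k-1$. Yildiz and Hassibi [YH] had treated Gabidulin codes and patterns of coordinate subspaces.

Our proof follows the induction on tight subsets in Lovett's proof of the GM-MDS theorem [L]. As in the work of Brakensiek, Dhar and Gopi on polynomial codes [BDG], an auxiliary flag takes the place of Lovett's multiple root. Arbitrary subspaces can be handled because we send a variable to infinity, which intersects them all with a single hyperplane of $\mathbf F_q^n$.

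**Theorem 3.** *Suppose $E$ algebraically closed. Let $U\subset E^k$ be a finite $\mathbf F_q$-subspace and $d\ge1$ an integer such that*
$$[\,U:U\cap H\,]\ge q^d\qquad\text{for every linear hyperplane }H\subset E^k.\tag{0.3}$$
*Let $P$ be a polynomial of total degree $\le D$ on $(E^k)^n$. Assume that*
$$P\big(u_1+\gamma(t_1),\dots,u_n+\gamma(t_n)\big)\ne0\quad\text{in }E[t_1,\dots,t_n]\tag{0.4}$$
*for every nondegenerate linearized curve $\gamma$ and all $u_j\in E^k$. Then the proportion of points of $U^n$ at which $P$ vanishes is at most $Dq^{-d/k}$.*

The plan of attaching a determinant to each pattern and applying a Schwartz–Zippel lemma on $U$ is that of [Z]. The lemma proved there (Th. 1.3 and Rem. 4.8) requires degree $<q$ in each column. Some hypothesis is unavoidable, since a nonzero polynomial of degree $q$ can vanish on all of $U$. Theorem 3 replaces the restriction on the degree by condition (0.4).

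## 1 – Proofs of Theorems 1 and 2

We first prove Theorem 2. Until the end of the proof of Proposition 1.2, we allow any $n\ge0$. Put $K=E(t_1,\dots,t_n)$ and let $X$ be the matrix with columns $u_j+\gamma(t_j)$. For $a\in\mathbf F_q^n$, set $t(a)=\sum a_jt_j$ and $u(a)=\sum a_ju_j$. Since $\gamma$ is $\mathbf F_q$-linear,
$$Xa=u(a)+\gamma(t(a)).\tag{1.1}$$

The coordinates $\gamma_1,\dots,\gamma_k$ of $\gamma$ are linearly independent polynomials without constant term. After a change of basis of $E^k$, we may assume that
$$\deg\gamma_1>\deg\gamma_2>\dots>\deg\gamma_k\ge1.\tag{1.2}$$
Let $e_1,\dots,e_k$ be this basis, and let $F_r$ be the span of $e_1,\dots,e_r$.

A *datum* is a pair $\delta=(A,r)$, consisting of a subspace $A\subset\mathbf F_q^n$ and an integer $r\ge0$, such that $|\delta|:=\dim A+r\le k$. We set
$$V(\delta)=F_r+X(A)\subset K^k,\qquad c(\delta)=k-|\delta|.$$

Let $B$ be a hyperplane of $\mathbf F_q^n$. The values of $t$ on a basis of $B$ are algebraically independent over $E$; let $K_B$ be the field they generate. By (1.1), the restriction of $X$ to $B$ is a matrix of the same kind as $X$, with $n-1$ columns. To a datum $\delta$ on $B$ it associates a subspace $V_B(\delta)\subset K_B^k$. Each datum $\delta=(A,r)$ on $\mathbf F_q^n$ determines a datum on $B$,
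$$\delta^B=\begin{cases}(A,r)&\text{if }A\subset B,\\(A\cap B,\ r+1)&\text{otherwise,}\end{cases}\tag{1.3}$$
and $|\delta^B|=|\delta|$.

**Lemma 1.1.** *(i) For every datum $\delta$, one has $\dim V(\delta)=|\delta|$.*

*(ii) For all data $\delta_1,\dots,\delta_m$ and every hyperplane $B$,*
$$\dim_K\bigcap_iV(\delta_i)\le\dim_{K_B}\bigcap_iV_B(\delta_i^B).$$

**Proof.** We use induction on $n$, the case $n=0$ being clear. Let $B$ be a hyperplane, choose $a_0\notin B$ and put $s=t(a_0)$, so that $K=K_B(s)$. Let $\mathcal O\subset K$ be the discrete valuation ring of the place $s=\infty$. Its residue field is $K_B$.

We claim that, for $\delta=(A,r)$, the space $V(\delta)$ is spanned by $|\delta|$ vectors of $\mathcal O^k$ whose reductions span $V_B(\delta^B)$. First take $e_1,\dots,e_r$ and the vectors $Xb$, where $b$ runs through a basis of $A\cap B$. These lie in $K_B^k$, and they suffice if $A\subset B$.

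If $A\not\subset B$, then $r<k$ and we need one more vector $Xa$, with $a\in A\cap(a_0+B)$. By (1.1), $Xa=\gamma(s)+v$ with $v\in K_B^k$. As $F_r\subset V(\delta)$, we may replace the first $r$ coordinates of this vector by $0$. We then divide it by $\gamma_{r+1}(s)$. By (1.2), the result lies in $\mathcal O^k$ and reduces to $e_{r+1}$. This proves the claim.

By induction $V_B(\delta^B)$ has dimension $|\delta|$, so the reductions of our vectors are independent. This gives (i). It also shows that these vectors form a basis of $V(\delta)\cap\mathcal O^k$, which therefore reduces to $V_B(\delta^B)$.

Finally, $\mathcal O^k\cap\bigcap_iV(\delta_i)$ is a direct summand of $\mathcal O^k$ of rank $\dim\bigcap_iV(\delta_i)$, and its reduction lies in every $V_B(\delta_i^B)$. This gives (ii). ∎

Given data $\delta_i=(A_i,r_i)$, $1\le i\le m$, and a nonempty set $I$ of indices, put
$$\delta_I=\Big(\bigcap_{i\in I}A_i,\ \min_{i\in I}r_i\Big).$$
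Clearly $V(\delta_I)\subset\bigcap_{i\in I}V(\delta_i)$. We call the family *admissible* if
$$\sum_{i\in I}c(\delta_i)\le c(\delta_I)\qquad\text{for all nonempty }I.\tag{1.4}$$
For $|I|=1$ this is always an equality. A subfamily of an admissible family is admissible.

**Proposition 1.2.** *If $(\delta_1,\dots,\delta_m)$ is admissible, then $\bigcap_iV(\delta_i)$ has codimension $\sum_ic(\delta_i)$ in $K^k$.*

**Proof.** Write $c_i=c(\delta_i)$. By Lemma 1.1 (i), the codimension is at most $\sum c_i$, with equality if $m=1$. We argue by induction on $n+m$. Let $m\ge2$, and number the data so that $r_1=\min r_i$.

*Case 1: $A_1=\mathbf F_q^n$.* For $i\ge2$ we have $\delta_{\{1,i\}}=(A_i,r_1)$, so (1.4) gives
$$c_1+c_i\le k-\dim A_i-r_1=c_i+r_i-r_1.$$
Thus $r_i\ge r_1+c_1$, and $W=\bigcap_{i\ge2}V(\delta_i)$ contains $F_{r_1+c_1}$. Lemma 1.1 (i), applied to the datum $(A_1,r_1+c_1)$, shows that $V(\delta_1)+F_{r_1+c_1}=K^k$. Hence $V(\delta_1)+W=K^k$. By induction $W$ has codimension $\sum_{i\ge2}c_i$, and the assertion follows.

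*Case 2: (1.4) is an equality for some $I$ with $1<|I|<m$.* By induction, $\bigcap_{i\in I}V(\delta_i)$ has codimension $\sum_{i\in I}c_i=c(\delta_I)$. It contains $V(\delta_I)$, and so equals it.

Replace the data $\delta_i$, $i\in I$, by the single datum $\delta_I$. This changes neither the total intersection nor $\sum c_i$. Each inequality (1.4) for the new family is one of those for the old family, so the new family is admissible. It has fewer members, and induction applies.

*Case 3: neither of the preceding cases holds.* Choose a hyperplane $B\supset A_1$. We show that $(\delta_i^B)$ is admissible. Under (1.3), the intersection of the $A_i$, $i\in I$, can only shrink, and the minimum of the $r_i$ grows by at most $1$. So the right side of (1.4) drops by at most $1$, while the left side is unchanged.

For $1<|I|<m$ the inequality was strict, and therefore it remains true. For $I=\{1,\dots,m\}$ the right side does not change, because $\bigcap A_i\subset B$ and $\delta_1^B=\delta_1$. Thus $(\delta_i^B)$ is admissible. By induction and Lemma 1.1 (ii),
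$$\dim\bigcap_iV(\delta_i)\le k-\sum_ic_i.\qquad∎$$

Call a generic kernel pattern *maximal* if all its members have dimension $k-1$. Any generic kernel pattern $(A_i)$ in $\mathbf F_q^n$ can be completed to a maximal one $(A_i')$ in a larger space $\mathbf F_q^{n'}$. To do so, adjoin to each $A_i$ a set of $k-1-\dim A_i$ new basis vectors, taking these sets pairwise disjoint. The intersections of two or more members are unchanged, so (0.1) still holds.

Suppose that a matrix $X'$ with $n'$ columns attains $(A_i')$. Then the matrix $X$ formed by its first $n$ columns attains $(A_i)$. This is so even if the new columns are defined only over an extension field. Indeed, to attain $(A_i)$ means that the determinant is a nonzero multilinear form on $\prod_iX(A_i)^\perp$, and this condition is insensitive to extension of scalars.

**Proof of Theorem 2.** The matrix $X$ is MRD by Lemma 1.1 (i). After adjoining columns $\gamma(t_j)$ with new indeterminates, it is enough to consider a maximal pattern $(A_i)$. The data $\delta_i=(A_i,0)$ then have $c(\delta_i)=1$, and (1.4) is the same as (0.1). By Proposition 1.2, the $k$ hyperplanes $X(A_i)$ have intersection $0$. Their equations form the required basis. ∎

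**Proof of Theorem 1.** We use Theorem 3, which is proved in §2. Let $\bar E$ be an algebraic closure of $E$, and put
$$U=\{Gz:\ z\in\mathbf F_q^N\}\subset E^k.$$
If $f$ is a nonzero linear form on $E^k$, the word $fG$ has rank $\ge d$, so $[U:U\cap\ker f]\ge q^d$. If $H$ is a hyperplane of $\bar E^k$, then $U\cap H$ does not span $E^k$, and so lies in such a kernel. Hence $U$ satisfies (0.3) over $\bar E$.

To begin with, let $T$ be uniform among all $N\times n$ matrices. The columns of $X=GT$ are then independent and uniform in $U$.

Let $A\subset\mathbf F_q^n$ have a basis $a_1,\dots,a_k$. The vectors $Xa_i$ are again independent and uniform in $U$. By (0.3), each lies in the $E$-span of the preceding ones with probability at most $q^{-d}$. There are at most $q^{kn}$ such subspaces $A$, so
$$\Pr[\,X\text{ is not MRD}\,]\le k\,q^{kn-d}.\tag{1.5}$$

Now fix a generic kernel pattern $(A_i)$, with completion $(A_i')$ in $\mathbf F_q^{n'}$. Choose a basis $a_{i,1},\dots,a_{i,k-1}$ of each $A_i'$. For a $k\times n'$ matrix $Y$, define linear forms $f_i$ and a polynomial $P$ by
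$$f_i(v)=\det(Ya_{i,1},\dots,Ya_{i,k-1},v),\qquad P(Y)=\det(f_1,\dots,f_k).$$
The degree of $P$ is at most $k(k-1)$. If $P(Y)\ne0$, then $Y$ attains $(A_i')$.

Conversely, suppose that $Y$ is MRD and attains $(A_i')$. Then each $Y(A_i')$ is a hyperplane with equation $f_i$, and these equations are independent, so $P(Y)\ne0$. Theorem 2, applied over $\bar E$, therefore shows that $P$ satisfies (0.4).

Adjoin to $X$ another $n'-n$ independent uniform columns from $U$, and apply Theorem 3. We obtain
$$\Pr[\,X\text{ does not attain }(A_i)\,]\le k(k-1)\,q^{-d/k}.\tag{1.6}$$

Up to permutation, a pattern of order $\le\ell$ is described by $\ell$ subspaces of dimension $\le k-1$, each with a multiplicity between $0$ and $k-1$, the remaining members being zero. There are at most $(kq^{(k-1)n})^\ell\le q^{\ell kn}$ possibilities. By (1.5) and (1.6), $X$ fails to be $\mathrm{GKP}(\ell)$ with probability at most $k^2q^{\ell kn-d/k}$.

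Finally, $T$ has rank $n$ with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. Conditioning on this event gives (0.2). ∎

## 2 – Proof of Theorem 3

In this section $E$ is algebraically closed. The *degree* of a closed subset of affine space is the sum of the degrees of its irreducible components. We use Bézout's inequality in the form $\deg(Z\cap Z')\le\deg Z\cdot\deg Z'$ ([H], Th. 1).

We shall write $U$ as a complete intersection and divide its equations into two groups according to degree. Those of small degree define an algebraic group which contains a nondegenerate linearized curve. Those of large degree give the estimate.

The first lemma is an affine counterpart of the theorem of Landweber and Stong on the invariants of a finite group fixing a hyperplane [LS]. We give a direct proof.

**Lemma 2.1.** *Let $U\subset E^k$ be a finite $\mathbf F_q$-subspace. There are linearized polynomials $g_1,\dots,g_k$, of degrees $q^{m_1},\dots,q^{m_k}$, whose common zero set is $U$ and which satisfy*
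$$m_1+\dots+m_k=\dim_{\mathbf F_q}U.\tag{2.1}$$

**Proof.** Order the monomials $Y_a^{q^m}$ first by $m$ and then by $a$. Their restrictions to $U$ lie in the $E$-vector space $\operatorname{Hom}_{\mathbf F_q}(U,E)$, of dimension $\dim U$.

For each $a$, let $m_a$ be the least $m$ such that $Y_a^{q^m}$ agrees on $U$ with a linear combination of earlier monomials. Let $g_a$ be the difference between $Y_a^{q^{m_a}}$ and such a combination. The monomials $Y_a^{q^m}$ with $m<m_a$ are linearly independent on $U$, since none depends on earlier ones. Hence $\sum m_a\le\dim U$.

The homogeneous part of highest degree of $g_a$ has the form
$$Y_a^{q^{m_a}}+\sum_{b<a}c_{ab}\,Y_b^{q^{m_a}}.$$
These $k$ forms vanish simultaneously only at the origin. So the $g_a$ have no common zero at infinity, and their common zero set is finite. By Bézout's inequality it has at most $q^{\sum m_a}\le|U|$ points. As it contains $U$, both assertions follow. ∎

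The next lemma rests on Ore's division algorithm for linearized polynomials [O].

**Lemma 2.2.** *Let $\Gamma\subset E^k$ be the subgroup defined by finitely many linearized polynomials, and let $\Gamma^0$ be its identity component. If $\Gamma^0$ lies in no linear hyperplane, then it contains the image of a nondegenerate linearized curve.*

**Proof.** We first construct a map $\varphi:E^s\to\Gamma$, with linearized coordinates, whose image has finite index. We impose the equations one at a time, starting from the identity of $E^k$.

Suppose that $\varphi$ has been found for the equations imposed so far, and let $g$ be the next one. Then $g\circ\varphi=\sum_bh_b(y_b)$, where the $h_b$ are linearized polynomials in one variable. Suppose that two of them are nonzero, say $h_1$ and $h_2$ with $\deg h_2=q^e\deg h_1$ and $e\ge0$. For a suitable $c\in E$, the automorphism $y_1\mapsto y_1+cy_2^{q^e}$ of $E^s$ cancels the leading term of $h_2$ and leaves the other $h_b$ unchanged.

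Repeating this, we may assume that $g\circ\varphi=h_1(y_1)$. If $h_1=0$, we keep $\varphi$. Otherwise $h_1$ has finitely many roots, and we restrict $\varphi$ to $y_1=0$. This completes the construction.

The closure of the image of $\varphi$ is a connected subgroup of finite index, hence equals $\Gamma^0$. Write
$$\varphi(y)=\sum_{b=1}^s\sum_{m<M}v_{b,m}\,y_b^{q^m}.$$
By hypothesis the vectors $v_{b,m}$ span $E^k$. They are also the coefficients of the curve
$$\gamma(t)=\varphi\big(t,t^{q^M},\dots,t^{q^{(s-1)M}}\big),$$
which is therefore nondegenerate. ∎

We also need a standard consequence of Bézout's inequality.

**Lemma 2.3.** *Let $Z$ be a closed subset of affine space, of pure dimension $e$. Let $h_1,\dots,h_r$, with $r\ge e$, be polynomials of degrees $D_1\ge\dots\ge D_r\ge1$. If they have finitely many common zeros on $Z$, the number of these is at most $\deg Z\cdot D_1\cdots D_e$.*

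**Proof.** We may assume $Z$ irreducible, and we use induction on $e$. The case $e=0$ is clear. If $e>0$, some $h_i$ does not vanish identically on $Z$. Its zero set on $Z$ is empty or of pure dimension $e-1$, and has degree at most $D_i\deg Z$. Apply the induction hypothesis to this set and the other $r-1$ polynomials. The resulting bound is at most $\deg Z$ times a product of $e$ of the $D_j$ with distinct indices, and such a product is at most $D_1\cdots D_e$. ∎

**Proof of Theorem 3.** Take $g_1,\dots,g_k$ as in Lemma 2.1, renumbered so that $m_1\le\dots\le m_k$. Let $j\ge0$ be the largest integer with
$$m_1+\dots+m_j<d.\tag{2.2}$$
By (0.3) we have $\dim U\ge d$, so (2.1) gives $j<k$. The maximality of $j$ gives $(j+1)m_{j+1}\ge d$, and hence
$$m_{j+1}\ge d/k.\tag{2.3}$$

Let $\Gamma\supset U$ be the subgroup of $E^k$ defined by $g_1,\dots,g_j$. Its irreducible components are the cosets of $\Gamma^0$. They have dimension at least $k-j$. The dimension is exactly $k-j$, because the remaining $k-j$ equations cut out a finite nonempty subset of $\Gamma^0$.

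By Bézout's inequality and (2.2),
$$[\,U:U\cap\Gamma^0\,]\le[\Gamma:\Gamma^0]\le\deg\Gamma\le q^{m_1+\dots+m_j}<q^d.$$
In view of (0.3), $\Gamma^0$ lies in no linear hyperplane. By Lemma 2.2 it contains a nondegenerate linearized curve $\gamma$.

Every irreducible component of $\Gamma^n$ has the form $\prod_i(u_i+\Gamma^0)$, and so contains all the points $(u_i+\gamma(t_i))_i$ with $t_i\in E$. By (0.4), $P$ vanishes identically on no component. Consequently $Z=\Gamma^n\cap\{P=0\}$ is empty or of pure dimension $n(k-j)-1$, and
$$\deg Z\le D\,q^{n(m_1+\dots+m_j)}.$$

The zeros of $P$ in $U^n$ are the points $(x_1,\dots,x_n)$ of $Z$ satisfying the $n(k-j)$ equations $g_a(x_i)=0$, for $a>j$ and $1\le i\le n$. There is one more equation than the dimension of $Z$. Lemma 2.3 therefore lets us omit one factor $q^{m_{j+1}}$ from the product of their degrees. Using (2.1), the number of zeros is at most
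$$D\,q^{n(m_1+\dots+m_j)}\cdot q^{n(m_{j+1}+\dots+m_k)-m_{j+1}}=D\,q^{-m_{j+1}}\,|U|^n.\tag{2.4}$$
Together with (2.3), this proves the theorem. ∎

## 3 – Further remarks

a) The distance alone decides whether the conclusion of the conjecture holds. Fix $q,k,n$ and consider any sequence of codes of dimension $k$ whose lengths $N$ tend to infinity. Then *their random puncturings to length $n$ are $\mathrm{GKP}(k)$ with probability tending to $1$ if and only if their distances tend to infinity.*

Sufficiency is Theorem 1. For necessity, take a word $c$ of rank $d$. For a uniform matrix $T$, the first $k$ coordinates of $cT$ vanish with probability $q^{-kd}$, and $GT$ is then not MRD. Since $T$ has rank $<n$ with probability at most $q^{n-N}$, the left side of (0.2) is at least $q^{-kd}-q^{n-N}$.

b) Condition (0.4) holds for every nonzero $P$ of degree $<q$ in each of the $n$ vector variables. Indeed, this property is preserved by translations and by changes of basis of $E^k$, so we may assume (1.2) and $u_j=0$. The degrees of the $\gamma_a$ are distinct powers of $q$. The products $\prod_a\gamma_a^{\alpha_a}$ with all $\alpha_a<q$ thus have distinct degrees and are linearly independent, which gives (0.4).

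Theorem 3 therefore applies to the polynomials considered in [Z], Th. 1.3, with the exponent $d/k$ in place of $d/(\tau2^{k-1})$.

c) By (2.4), the exponent $d/k$ in Theorem 3 can be replaced by $m_{j+1}$. For a Gabidulin code with $N\ge2k-1$, one may take $g_a=Y_a^q-Y_{a+1}$ for $a<k$. Then $j=k-1$ and $m_k=d$, so Theorem 1 holds for these codes with $d$ in place of $d/k$. We do not know whether, for arbitrary codes, $d/k$ can be replaced by $cd$ with an absolute constant $c>0$.

d) The analogous conjecture for the Hamming metric, the Ultimate GM-MDS conjecture of [BDG], is not settled here. In that setting one selects $n$ of the columns of an MDS matrix, and these may lie on unrelated curves. In ours, the group structure of $U$ places all the columns on translates of one connected group. This provides the common flag $(F_r)$ on which Lemma 1.1 depends.
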